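\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{UnnumberedTheorem}{Theorem}

\newcommand{\FF}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lr}[1]{\left(#1\right)}

\begin{document}

\title{Further Estimates for Sumsets in Small Groups of Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if $d\leq p^{3/4}$, then a subset of $\FF_p$ whose non-zero differences are $d$'th roots of unity has at most $d^{11/36+o(1)}$ elements. We also prove that if $d\leq p^{5/8}$ and $|A|,|B|\geq d^{2/5+\eps}$, then only a polynomially small proportion of the sums $a+b$ are $d$'th roots of unity.
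\end{abstract}

\maketitle

\section{Introduction}
Throughout, $p$ is a prime, $d\geq 2$ is a proper divisor of $p-1$, and $Z_d$ is the group of solutions to $z^d=1$ in $\FF_p$. A set which is closed under multiplication ought to look random from the point of view of addition. One test of this principle is to ask how large $A,B\subseteq\FF_p$ can be if
\begin{equation}\label{hyp}
A+B\subseteq Z_d\cup\{0\}.
\end{equation}
The smaller set is expected to have only $d^{o(1)}$ elements. The case $B=-A$ has received the most attention. For even $d$ it asks for the clique number of the generalized Paley graph $G_{p,d}$, in which two elements of $\FF_p$ are adjacent when their difference lies in $Z_d$.

Stepanov's method gives the following inequality \cite[Theorem 1.2]{HP}.
\begin{UnnumberedTheorem}[Hanson--Petridis]
If \eqref{hyp} holds, then $|A||B|\leq d+|B\cap(-A)|$.
\end{UnnumberedTheorem}
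The case of equality was analysed by Kalmynin \cite{Kalmynin} and by Rudnev and Tyrrell \cite{RT} in their work on additive decompositions of $Z_d$. Very recently, Cochrane \cite[Proposition 1.3]{Cochrane} passed the square-root threshold, showing that \eqref{hyp} implies
\[\min\{|A|,|B|\}<10d^{2/5}.\]

For small groups and $B=-A$ there is a second approach, due to Shkredov \cite{Shkredov1}. If $a,b,c\in A$ are distinct and $x=(b-a)/(c-a)$, then $x$ and $x-1$ both lie in $Z_d$. By a theorem of Garc\'ia and Voloch \cite{GV}, there are only $O(d^{2/3})$ such $x$ when $d\leq p^{3/4}$. Thus a lower bound for the number of these ratios is an upper bound for $|A|$. In this way Murphy, Petridis, Roche-Newton, Rudnev and Shkredov \cite{MPRRS} obtained $|A|\leq d^{5/12+o(1)}$. Their argument can now be supplied with the Szemer\'edi--Trotter theorem over $\FF_p$, proved by Lewko \cite[Theorem 1]{Lewko} and independently, up to constants, by Miao and Xie \cite{MX}.
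\begin{UnnumberedTheorem}[Lewko]
The number of incidences between $m$ points and $n$ lines in $\FF_p^2$ is at most
\begin{equation}\label{ST}
3(mn)^{2/3}+m+n+\frac{mn}{p}.
\end{equation}
\end{UnnumberedTheorem}
The outcome is $|A|\leq d^{1/3+o(1)}$. No general estimate for the number of ratios can do better, since an arithmetic progression determines only $O(|A|^2)$ of them.

Our main theorem goes below the cube root. It is a new relation between the three quantities in the Hanson--Petridis inequality. Implied constants are absolute unless a subscript says otherwise.

\begin{Theorem}\label{Main1}
Let $d\leq p^{3/4}$, and suppose $A,B\subseteq\FF_p$ have at most $p^{1/4}$ elements each and satisfy $A+B\subseteq Z_d\cup\{0\}$. Then
\[|A||B||B\cap(-A)|^3\ll d^{55/36}(\log d)^{5/4}.\]
\end{Theorem}

This saves a power of $d$ over the Hanson--Petridis inequality once $|B\cap(-A)|\geq d^{19/108+\eps}$. For cliques, the restriction on the size of the sets can be dropped.

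\begin{Corollary}\label{Clique}
Let $d\leq p^{3/4}$ and suppose $A\subseteq\FF_p$ satisfies $A-A\subseteq Z_d\cup\{0\}$. Then
\[|A|\ll d^{11/36}(\log d)^{1/4}.\]
In particular, for even $d\leq p^{3/4}$ we have $\omega(G_{p,d})\ll d^{11/36}(\log d)^{1/4}$.
\end{Corollary}
\begin{proof}
Let $A'$ be a subset of $A$ of size $\min\{|A|,\lfloor p^{1/4}\rfloor\}$. Theorem \ref{Main1}, applied to $A'$ and $-A'$, gives $|A'|\ll d^{11/36}(\log d)^{1/4}$. Since $p^{1/4}\geq d^{1/3}$ and $11/36<1/3$, this forces $A'=A$ when $d$ is large. For bounded $d$ we use $|A|\leq d+1$.
\end{proof}

Our second theorem does not require $B$ to meet $-A$, and it replaces \eqref{hyp} with a count of the sums that fall in $Z_d$. For non-empty $A$ and $B$, write
\[\rho(A,B)=\frac{|\{(a,b)\in A\times B: a+b\in Z_d\}|}{|A||B|}.\]
Cochrane's theorem gives $\rho(A,B)<1$ for sets of size at least $10d^{2/5}$. A direct application of \eqref{ST} shows that $\rho(A,B)$ is small, but only beyond the Hanson--Petridis threshold $|A||B|=d$. We lower that threshold to $|A||B|=d^{4/5+o(1)}$.

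\begin{Theorem}\label{Main2}
Suppose $A,B\subseteq\FF_p$ are non-empty and have at most $p^{1/3}$ elements each. Then
\[\rho(A,B)\ll\lr{\frac{d^2\log d}{(|A||B|)^{5/2}}}^{1/18}+\frac{1}{|A|}+\lr{\frac{1+d^2/p}{|B|}}^{1/3}.\]
\end{Theorem}

For small groups, therefore, there is a power saving at every exponent above Cochrane's.

\begin{Corollary}\label{Saving}
Let $d\leq p^{5/8}$ and $0<\eps\leq 1/10$. If $A,B\subseteq\FF_p$ satisfy $|A|,|B|\geq d^{2/5+\eps}$, then
\[|\{(a,b)\in A\times B: a+b\in Z_d\}|\ll_\eps d^{-\eps/4}|A||B|.\]
\end{Corollary}
\begin{proof}
Put $N=\lfloor d^{2/5+\eps}\rfloor$, so that $N\leq d^{1/2}\leq p^{1/3}$. The number $\rho(A,B)$ is the average of $\rho(A',B')$ over all $N$-element subsets $A'\subseteq A$ and $B'\subseteq B$. As $d^2/p\leq d^{2/5}$, Theorem \ref{Main2} gives
\[\rho(A',B')\ll (d^{-5\eps}\log d)^{1/18}+d^{-2/5}+d^{-\eps/3}\ll_\eps d^{-\eps/4}.\qedhere\]
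\end{proof}

Both theorems are proved by counting configurations of five or six points up to M\"obius transformations. Configurations whose differences lie in $Z_d$ fall into few classes, whereas the configurations drawn from any small set fall into many. To express the second fact, for $X\subseteq\FF_p$ and $g\in\PGL_2(\FF_p)$ let
\[\nu_X(g)=|\{x\in X: g(x)\in X\}|,\qquad E_j(X)=\sum_{g:\ \nu_X(g)\geq 3}\nu_X(g)^j.\]

\begin{Proposition}\label{Moments}
Let $X\subseteq\FF_p$ have $N\geq 3$ elements. If $N\leq p^{1/4}$ then $E_5(X)\ll N^6\log N$, and if $N\leq p^{1/3}$ then $E_6(X)\ll N^7$.
\end{Proposition}

Over $\mathbb C$ these bounds follow from a theorem of Solymosi and Tardos \cite{SolTar}. Our proof carries Lewko's interpolation argument from the plane into three dimensions. Other extensions of \eqref{ST} to curves appear in \cite{Le} and \cite{PC}; we claim no priority for the proposition, and prove it in the form we need. The use of five-point configurations is taken from Rudnev \cite{Rudnev}, who showed with them that $N$ complex numbers determine at least $N^{24/11-o(1)}$ cross-ratios. Indeed, our exponent is $\frac23\cdot\frac{11}{24}$. Collinear triples in $Z_d\times Z_d$, which enter the proof of Theorem \ref{Main2}, were applied to sumsets in subgroups by Shkredov \cite{Shkredov2}.

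These results remain far from the expected bound $d^{o(1)}$, and they say nothing about the quadratic residues. When $d=(p-1)/2$, the conditions we impose on five or six points are too few to make such configurations rare.

\section{Proof of Theorem \ref{Main1}}

\begin{proof}
We begin by bounding the sizes of
\[U=\{x\in Z_d: x-1\in Z_d\}\quad\text{and}\quad T=\{(x,y)\in U\times U: x-y\in Z_d\}.\]
The $d^2$ lines $\alpha X-\beta Y=1$ with $\alpha,\beta\in Z_d$ are distinct, and each contains $|U|$ points of $Z_d\times Z_d$. So \eqref{ST} recovers the bound of Garc\'ia and Voloch,
\[|U|\ll d^{2/3}+d^2/p\ll d^{2/3}.\]
Next, the $d|U|$ lines $Y=h(X-y)$ with $h\in Z_d$ and $y\in U$ are distinct, and they have exactly $d|T|$ incidences with $U\times Z_d$. By \eqref{ST},
\begin{equation}\label{Tbound}
|T|\ll d^{1/3}|U|^{4/3}+|U|+\frac{d|U|^2}{p}\ll d^{11/9}+\frac{d^{7/3}}{p}\ll d^{11/9}.
\end{equation}

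Now put $B'=-B$ and $C=A\cap B'$. The quantity to be estimated is $M=|A||B||C|^3$. If $|C|<8$ then $M\ll d$ by the Hanson--Petridis inequality, so assume $|C|\geq 8$. Then $|A|,|B|\leq d+1$. Also $-1\in Z_d$, since $c-c'$ and $c'-c$ lie in $Z_d$ for distinct $c,c'\in C$.

Let $\mathcal Q$ be the set of quintuples $(c_1,c_2,c_3,a,b)\in C^3\times A\times B'$ with distinct entries, so that $|\mathcal Q|\gg M$. Of any two entries of a quintuple, one lies in $A$ and the other in $B'$. Hence all differences between entries lie in $Z_d$. The transformation
\[\psi(z)=\frac{(z-c_1)(c_2-c_3)}{(z-c_3)(c_2-c_1)}\]
sends $c_1,c_2,c_3$ to $0,1,\infty$, and satisfies
\[\psi(z)-\psi(z')=\frac{(z-z')(c_1-c_3)(c_2-c_3)}{(z-c_3)(z'-c_3)(c_2-c_1)}.\]
It follows that all differences between the four numbers $0,1,\psi(a),\psi(b)$ lie in $Z_d$. We have thus defined a map
\[\mathcal Q\to T,\qquad (c_1,c_2,c_3,a,b)\mapsto(\psi(a),\psi(b)).\]

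If two quintuples have the same image, then some $g\in\PGL_2(\FF_p)$ carries the first to the second. Such a $g$ has $\nu_C(g)\geq 3$, and hence also $\nu_A(g),\nu_{B'}(g)\geq 3$. By the Cauchy--Schwarz and H\"older inequalities,
\[|\mathcal Q|^2\leq|T|\sum_{g:\ \nu_C(g)\geq 3}\nu_C(g)^3\nu_A(g)\nu_{B'}(g)\leq|T|\,E_5(C)^{3/5}E_5(A)^{1/5}E_5(B')^{1/5}.\]
Inserting \eqref{Tbound} and Proposition \ref{Moments}, we get
\[M^2\ll d^{11/9}M^{6/5}\log d,\]
and so $M\ll d^{55/36}(\log d)^{5/4}$.
\end{proof}

\section{Proof of Theorem \ref{Main2}}

\begin{proof}
Write $\rho=\rho(A,B)$ and $\tau=\rho^3|B|/16$. We may assume that
\[\rho|A|\geq 4\quad\text{and}\quad\tau\geq 4+2d^2/p,\]
since otherwise one of the last two terms in the theorem bounds $\rho$.

We first count collinear triples in $Z_d\times Z_d$. A line contains at most $d$ points of this set. Suppose $\tau\leq k\leq d$, and that $n$ lines contain at least $k$ points each. Since $1+d^2/p\leq k/2$, the bound \eqref{ST} gives $kn/2\leq 3(d^2n)^{2/3}+d^2$, whence
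\[n\ll d^4/k^3+d^2/k\ll d^4/k^3.\]
Call an ordered triple of distinct points of $Z_d\times Z_d$ \emph{rich} if it lies on a line containing at least $\tau$ points of $Z_d\times Z_d$. Summing over dyadic $k$, we find that there are $O(d^4\log d)$ rich triples. The maps $(x,y)\mapsto(\alpha x,\beta y)$ with $\alpha,\beta\in Z_d$ preserve richness and act transitively on $Z_d\times Z_d$. Therefore $O(d^2\log d)$ rich triples begin with $(1,1)$.

Now put $B'=-B$, and say that $b\in B'$ is a neighbour of $a\in A$ if $a-b\in Z_d$. For an ordered triple $\mathbf a=(a_0,a_1,a_2)$ of distinct elements of $A$, let $n(\mathbf a)$ be the number of their common neighbours. By convexity,
\[\sum_{\mathbf a}n(\mathbf a)\geq|B|(\rho|A|-2)^3\geq 2\tau|A|^3,\]
so the triples with $n(\mathbf a)\geq\tau$ contribute at least $\tau|A|^3$ to this sum. Let $\mathcal S$ be the set of sextuples $(a_0,a_1,a_2,b_0,b_1,b_2)$ in which $n(\mathbf a)\geq\tau$ and the $b_j$ are distinct common neighbours of the $a_i$. Then
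\[|\mathcal S|\geq\tau|A|^3(\tau-1)(\tau-2)\gg\rho^9(|A||B|)^3.\]
The six entries of a sextuple are distinct, because $0\notin Z_d$.

Given a sextuple, let $\theta(z)=(z-a_0)/(z-b_0)$. For every common neighbour $b$ of $a_0,a_1,a_2$, and for $i=1,2$, we have
\[1-\frac{\theta(a_i)}{\theta(b)}=\frac{(a_0-b_0)(a_i-b)}{(a_0-b)(a_i-b_0)}\in Z_d,\]
with the convention $1/\theta(b_0)=0$. Hence the points
\[P(b)=(1,1)-\frac{1}{\theta(b)}\big(\theta(a_1),\theta(a_2)\big)\]
are $n(\mathbf a)$ distinct collinear points of $Z_d\times Z_d$. In particular, $(P(b_0),P(b_1),P(b_2))$ is a rich triple beginning with $(1,1)$.

This triple determines $\theta(a_1),\theta(a_2),\theta(b_1),\theta(b_2)$ up to a common factor, while $\theta(a_0)=0$ and $\theta(b_0)=\infty$. So if two sextuples give the same triple, some $g\in\PGL_2(\FF_p)$ carries the first to the second. Two applications of the Cauchy--Schwarz inequality and Proposition \ref{Moments} yield
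\[\frac{|\mathcal S|^2}{d^2\log d}\ll\sum_{g:\ \nu_A(g),\,\nu_{B'}(g)\geq 3}\nu_A(g)^3\nu_{B'}(g)^3\leq\big(E_6(A)E_6(B')\big)^{1/2}\ll(|A||B|)^{7/2}.\]
Thus $\rho^{18}(|A||B|)^{5/2}\ll d^2\log d$, as required.
\end{proof}

\section{Proof of Proposition \ref{Moments}}

The proposition rests on the following bound.

\begin{Lemma}\label{Rich}
Let $X\subseteq\FF_p$ have $N$ elements, and let $r$ be an integer with $4\leq r\leq N$ and $r^3>1152N^4/p$. Then the number of $g\in\PGL_2(\FF_p)$ with $\nu_X(g)\geq r$ is $O(N^6/r^5)$.
\end{Lemma}

\begin{proof}[Proof of Proposition \ref{Moments}]
A transformation is determined by its values at three points, so $E_3(X)\ll N^6$. Put $r_0=4+11(N^4/p)^{1/3}$. Those $g$ with $\nu_X(g)<r_0$ contribute $O(r_0^{j-3}N^6)$ to $E_j(X)$. This is $O(N^6)$ when $j=5$ and $N\leq p^{1/4}$, and it is $O(N^7)$ when $j=6$ and $N\leq p^{1/3}$. For an integer $r$ with $r_0\leq r\leq N$, the lemma shows that those $g$ with $r\leq\nu_X(g)<2r$ contribute $O(r^{j-5}N^6)$. It remains to sum over dyadic $r$.
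\end{proof}

We will use B\'ezout's inequality in the following form \cite[\S 12.3]{Fulton}. If $F_1,\ldots,F_n$ are polynomials of degree at most $D$ in $n$ variables over an algebraically closed field, then the multiplicities $\dim\mathcal O_q/(F_1,\ldots,F_n)$ of their isolated common zeros $q$ sum to at most $D^n$.

\begin{proof}[Proof of Lemma \ref{Rich}]
Set $m=\lfloor r/4\rfloor$ and $D=\lfloor 12N^2/r\rfloor$. Then $m\geq r/8$ and $D\geq r$, so
\begin{equation}\label{sizes}
2m<D\leq D^2/m\leq 1152N^4/r^3<p.
\end{equation}
We will show that the number of transformations in question is at most $5D^3/m^2$, which is $O(N^6/r^5)$.

\medskip\noindent\emph{Points and planes.}
Let $\Omega$ be the algebraic closure of $\FF_p$, pick $\xi\in\Omega\setminus\FF_p$, and let $\sigma(y)=1/(y-\xi)$. For $g\in\PGL_2(\FF_p)$, the map $\sigma\circ g$ has no pole in $\FF_p\cup\{\infty\}$. It can therefore be written uniquely as
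\[x\mapsto\frac{ux+w}{x+v},\qquad (u,v,w)\in\Omega^3,\quad v\notin\FF_p.\]
In this way the transformations with $\nu_X(g)\geq r$ become a set $G\subseteq\Omega^3$. Consider the $N^2$ planes
\[\Pi_{x,y}=\{(u,v,w): ux+w=y(x+v)\},\qquad (x,y)\in X\times\sigma(X).\]
Each point of $G$ lies on at least $r$ of them, with distinct values of $x$. Two points of $G$ lie on at most two common planes, since distinct M\"obius transformations agree in at most two places.

\medskip\noindent\emph{The auxiliary polynomial.}
We seek a non-zero $S\in\Omega[u,v,w,z]$, of degree at most $D$ in $(u,v,w)$ and at most $m$ in $z$, such that $S(u,v,w,x)$ vanishes on $\Pi_{x,y}$ for every $(x,y)\in X\times\sigma(X)$. There are $(m+1)\binom{D+3}{3}$ unknown coefficients and $N^2\binom{D+2}{2}$ linear conditions. As $(m+1)(D+3)>3N^2$, such an $S$ exists. Replacing it by the product of its distinct irreducible factors, we may take it to be squarefree.

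From now on $z$ is a transcendental, $K$ is the algebraic closure of $\Omega(z)$, and $S$ is regarded as a polynomial on $K^3$. We use the affine coordinates
\[u,\qquad V=z+v,\qquad W=uz+w.\]
If $q$ has coordinates $(u_0,V_0,W_0)$ with $V_0\neq 0$, the \emph{leaf} through $q$ is the plane
\[(u,V,W)=\big(u_0+s,(1+t)V_0,(1+t)W_0\big),\qquad s,t\in K.\]
Write $\ord_qF$ for the order of vanishing at $s=t=0$ of the restriction of $F$ to this leaf. At a point of $G$ we have $V\neq 0$ and $W/V=\sigma(g(z))$. Hence $W/V$ takes distinct values at distinct points of $G$.

We claim that
\begin{equation}\label{order}
\ord_qS\geq 3m\qquad\text{for all }q\in G.
\end{equation}
In the original coordinates, the leaf through $q=(u_0,v_0,w_0)$ is
\[(u,v,w)=\big(u_0+s,\ v_0+t(z+v_0),\ w_0+t(u_0z+w_0)-sz\big).\]
After this substitution, the coefficient of $s^it^j$ in $S$ is a polynomial in $z$ of degree at most $m+i+j$. If $q\in\Pi_{x,y}$, then setting $z=x$ in the last display gives points of $\Pi_{x,y}$, so the coefficient vanishes at $z=x$. It thus has at least $r$ roots, and must be zero when $i+j<r-m$. Since $r-m\geq 3m$, this proves \eqref{order}.

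\medskip\noindent\emph{Differentiating along the leaves.}
In the coordinates $(u,V,W)$, let
\[\delta_1=\frac{\partial}{\partial u},\qquad\delta_2=V\frac{\partial}{\partial V}+W\frac{\partial}{\partial W}.\]
These derivations commute and do not raise degrees. On a leaf they act as $\partial/\partial s$ and $(1+t)\partial/\partial t$, so each lowers $\ord_q$ by at most one. Conversely, if $n<p$ and $\delta_1^i\delta_2^jF(q)=0$ whenever $i+j\leq n$, then $\ord_qF>n$. Indeed, if $cs^it^j$ is a term of lowest degree in the restriction of $F$, then $\delta_1^i\delta_2^jF(q)=i!\,j!\,c$.

By Gauss's lemma, $S$ is squarefree in $\Omega(z)[u,V,W]$. In this ring write $S=S_0S_1$, where $S_0$ is the product of those irreducible factors which are homogeneous polynomials in $V$ and $W$ alone. Since $W/V$ separates the points of $G$, at most $D$ of them are zeros of $S_0$. Let $G_1$ consist of the others; we may assume it is non-empty. By \eqref{order}, $\ord_qS_1\geq 3m$ for $q\in G_1$.

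The polynomials $S_1$, $\delta_1S_1$ and $\delta_2S_1$ have no common factor. For if $f$ were an irreducible common factor, it would divide $\delta_1f$ and $\delta_2f$, as $S_1$ is squarefree. Then $\delta_1f=0$, and $\delta_2f$ is a scalar multiple of $f$. Because $\deg f\leq D<p$, this makes $f$ a homogeneous polynomial in $V$ and $W$, contrary to the definition of $S_1$. The absence of a common factor persists over $K$.

Let $L_n$ be the $K$-span of the polynomials $\delta_1^i\delta_2^jS_1$ with $i+j\leq n$, all of which have degree at most $D$. By the last paragraph, the common zero set of $L_n$ has dimension at most one for every $n\geq 1$. Let $Y\subseteq K^3$ be the common zero set of $L_{2m}$. The properties of $\delta_1$ and $\delta_2$ give the following.
\begin{enumerate}
\item[(a)] If $q\in G_1$ and $F\in L_{2m}$, then $\ord_qF\geq m$. In particular, $G_1\subseteq Y$.
\item[(b)] If $q\in Y$ has $V\neq 0$ and $F\in L_m$, then $\ord_qF>m$.
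\end{enumerate}

\medskip\noindent\emph{Isolated points of $Y$.}
The common zero set of three general members of $L_{2m}$ is the union of $Y$ and a finite set. So a point $q\in G_1$ which is isolated in $Y$ is an isolated common zero of these three polynomials. By (a), its multiplicity is at least $\dim K[s,t]/(s,t)^m\geq m^2/2$. B\'ezout's inequality shows that there are at most $2D^3/m^2$ such points.

\medskip\noindent\emph{Curves in $Y$.}
Let $\mathcal C$ be the set of one-dimensional irreducible components of $Y$ which meet $G_1$. None of them lies in the plane $V=0$. Choose coprime $F_1,F_2\in L_m$. On a general plane $\Pi$, the polynomials $F_1$ and $F_2$ have finitely many common zeros. Moreover, $\Pi$ meets each $\Gamma\in\mathcal C$ in $\deg\Gamma$ distinct points, and it avoids any finite set prescribed in advance. We may thus suppose that all these intersection points are distinct and have $V\neq 0$.

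If $q$ is one of them, then $\Pi$ and the leaf through $q$ share a line through $q$. By (b), $F_1$ and $F_2$ vanish at $q$ to order greater than $m$ along this line. So $q$ has multiplicity greater than $m$ as a common zero of $F_1$ and $F_2$ in $\Pi$. By B\'ezout's inequality and \eqref{sizes},
\begin{equation}\label{deg1}
\sum_{\Gamma\in\mathcal C}\deg\Gamma\leq D^2/m<p.
\end{equation}
A curve on which $W/V$ is constant contains at most one point of $G$. Such curves therefore account for at most $D^2/m$ points of $G_1$.

Let $\mathcal C'$ consist of the remaining curves, and let $\Gamma\in\mathcal C'$. The function $y=W/V$ on $\Gamma$ has degree at most $\deg\Gamma$, so by \eqref{deg1} it is separable. Hence at all but finitely many $q\in\Gamma$ we have $V\neq 0$, the curve is smooth, and $y-y(q)$ is a local parameter on it. Near such a point, $(u,V,y)$ are local coordinates on $K^3$. In these coordinates $\delta_1=\partial_u$ and $\delta_2=V\partial_V$, and $\Gamma$ is a formal graph $u=\alpha(y)$, $V=\beta(y)$.

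If $F\in L_m$ and $i+j\leq m$, then $\delta_1^i\delta_2^jF$ vanishes on $\Gamma$. So does $\partial_u^i\partial_V^jF$, because $V^j\partial_V^j$ is a polynomial of degree $j$ in $\delta_2$. As $m<p$, Taylor expansion gives
\[F\in\big(u-\alpha(y),V-\beta(y)\big)^{m+1}.\]
Thus $F_1$ and $F_2$ vanish to order greater than $m$ at $q$ as polynomials in all three variables. At each point where a general plane $\Pi$ meets $\Gamma$, their intersection multiplicity in $\Pi$ is consequently at least $m^2$. B\'ezout's inequality now gives
\begin{equation}\label{deg2}
\sum_{\Gamma\in\mathcal C'}\deg\Gamma\leq D^2/m^2.
\end{equation}

Finally, suppose $\Gamma$ contains two or more points of $G$. Then at most two of the planes $\Pi_{x,y}$ contain $\Gamma$, and each of the others meets it in at most $\deg\Gamma$ points. So
\[(r-2)|G\cap\Gamma|\leq N^2\deg\Gamma.\]
Since $r-2\geq r/2$, we get $|G\cap\Gamma|\leq D\deg\Gamma$, and this is trivially true when $|G\cap\Gamma|=1$ as well. By \eqref{deg2}, the curves in $\mathcal C'$ contain at most $D^3/m^2$ points of $G$.

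Adding the four contributions and using $D\geq m$, we conclude that
\[|G|\leq D+\frac{2D^3}{m^2}+\frac{D^2}{m}+\frac{D^3}{m^2}\leq\frac{5D^3}{m^2}.\qedhere\]
\end{proof}

\end{document}
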